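\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\s{\mathfrak{s}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\KK{\mathbb{K}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\eps{\epsilon}
\def\gl{\mathfrak{gl}}
\def\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}

\title{Nonsymmetric Macdonald and Koornwinder polynomials \\ via quantum group intertwiners}
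\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider products of intertwiners between Verma modules of $U_v(\gl_\infty)$, and close them into a trace using the shift of the Dynkin diagram. We show that these traces are the coefficients of the nonsymmetric Macdonald polynomials in the Hall--Littlewood basis; the parameter $q$ enters only through the highest weight. One direction of the shift reproduces the cylindrical partition functions of Borodin--Wheeler and the other reproduces the ratio of traces of Etingof--Kirillov, which answers a question of the former authors. Replacing the shift by two reflections, we express the nonsymmetric Koornwinder polynomials, with all six parameters free, as matrix elements of the same products between two spherical vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two trace formulas for Macdonald polynomials}

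Etingof and Kirillov \cite{EK} wrote the symmetric Macdonald polynomials \cite{Macdonald} as ratios of weighted traces of quantum group intertwiners. A trace formula of another kind was found by Cantini, de Gier and Wheeler \cite{CGW}, and Borodin and Wheeler \cite{BW} extended it to the nonsymmetric Macdonald polynomial $f_\mu$ of an arbitrary composition $\mu\in\N^n$:
\begin{align}
\label{cylinder}
f_\mu(x_1,\dots,x_n;q,t)=\Omega_\mu(q,t)\,\langle \C_1(x_1)\cdots\C_n(x_n)\rangle_\mu .
\end{align}
Here the $\C_i$ are row operators of a coloured vertex model, $\langle\cdot\rangle_\mu$ is a trace which places that model on a cylinder, and $\Omega_\mu$ is a normalization. At $q=0$ no path winds around the cylinder, and one is left with a planar partition function for the nonsymmetric Hall--Littlewood polynomials \cite{BW2}:
\begin{align}
\label{planar}
f_\mu(x_1,\dots,x_n;0,t)=\bra{\varnothing}\C_1(x_1)\cdots\C_n(x_n)\ket{\mu}.
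\end{align}
The introduction of \cite{BW} ends with the problem of relating \eqref{cylinder} to the traces of \cite{EK}.

In this paper we solve that problem, by means of a construction which also reaches beyond type $A$. We obtain three results:

{\bf 1.} A formula for every $f_\mu$ in terms of traces of intertwiners;

{\bf 2.} An expression for the Etingof--Kirillov ratio in terms of the same kind of trace, taken at the highest weight used in \cite{EK};

{\bf 3.} A quantum group realization of the nonsymmetric Koornwinder polynomials, in which no relation is imposed on their six parameters.

\subsection{Verma modules and intertwiners}

Put $t=v^{-2}$ and $\{z\}=z-z^{-1}$. Let $V$ be the vector representation of $U_v(\gl_\infty)$, with basis $\ket{j}$, $j\in\Z$. Highest weights are written multiplicatively, as sequences $b=(b_j)$ of nonzero scalars, and $b-\eps_j$ is the result of dividing $b_j$ by $v$. For generic $b$ and each $j$ there is a canonical intertwiner of Verma modules
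\begin{align*}
\Phi_j=\sum_k\Phi_j^k\otimes\ket{k}\ :\ M_b\longrightarrow M_{b-\eps_j}\hot V .
\end{align*}
We write $\Phi_\mu^\nu=\Phi_{\mu_1}^{\nu_1}\cdots\Phi_{\mu_n}^{\nu_n}$ for a product of $n$ components. Precise definitions are in Section \ref{sec:int}.

\subsection{Twisted traces}

The source and target of $\Phi_\mu^\nu$ are different modules, so it has no trace. However, if we take the source to be $M_b$ and the target $M_a$, with
\begin{align}
\label{weights}
b_j=(vq^{-1/2})^j\,v^{-\#\{i:\,\mu_i>j\}},
\qquad
a_j=(vq^{-1/2})^j\,v^{-\#\{i:\,\mu_i\geq j\}},
\end{align}
then $a_{j+1}/b_j$ does not depend on $j$. Translation of the Dynkin diagram by one step therefore gives a bijection $\Sigma:M_a\to M_b$, and we define
\begin{align}
\label{trace}
\T_\mu=\sum_{\nu\in\Z^n}\Tr_{M_a}\big(\Phi_\mu^\nu\,\Sigma\big)\ket{\nu}\ \in V^{\otimes n},
\qquad
\ket{\nu}=\ket{\nu_1}\otimes\cdots\otimes\ket{\nu_n}.
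\end{align}
We will see that the sum is finite, and that each trace is taken over a single finite-dimensional weight space.

\subsection{Two relations between the traces}

Let $R_i$ be the Hecke generator \eqref{R} on $V^{\otimes n}$, let $\theta_i(\mu)$ be the eigenvalue \eqref{theta}, and set
\begin{align}
\label{xi}
\xi(z)=-\frac{\{v\}}{1-z},
\qquad
\pi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1}),
\qquad
\pi\ket{\nu}=\ket{\pi\nu}.
\end{align}

\begin{prop}
\label{prop:exchange}
If $\mu_i>\mu_{i+1}$, then $\T_{\s_i\mu}=\big(R_i+\xi(\theta_{i+1}(\mu)/\theta_i(\mu))\big)\T_\mu$.
\end{prop}

\begin{prop}
\label{prop:cyclic}
For every $\mu$ one has $\T_{\pi\mu}=\pi\T_\mu$.
\end{prop}

The first relation comes from exchanging two intertwiners, and the second from cyclicity of the trace. Together they form the Knop--Sahi recursion, which leads to our first main result. We write $\inv(\mu)=\#\{i<j:\mu_i>\mu_j\}$.

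\begin{thm}
\label{thm:A}
For every $\mu\in\N^n$,
\begin{align}
\label{main}
f_\mu(x_1,\dots,x_n;q,t)
=\sum_{\nu\in\N^n}v^{\inv(\nu)-\inv(\mu)}\,
\Tr_{M_a}\big(\Phi_\mu^\nu\,\Sigma\big)\,f_\nu(x_1,\dots,x_n;0,t).
\end{align}
\end{thm}

By \eqref{cylinder} and \eqref{planar}, the cylinder of \cite{BW} is thus equal to a planar lattice whose top boundary is weighted by a trace of intertwiners.

\subsection{The formula of Etingof--Kirillov}

The intertwiners of \cite{EK} take values in symmetric powers of the vector representation. So do ours, after symmetrization: for a partition $\lambda$ the products $\Phi_\mu$ combine into one intertwiner $\Psi_\lambda=\sum_\nu\Psi_\lambda^\nu\otimes w_\nu$ with values in $S^nV$. Its trace can be closed with either $\Sigma$ or $\Sigma^{-1}$. The second choice requires the highest weight
\begin{align}
\label{dualweight}
a^\vee_j=(vq^{1/2})^j\,v^{\#\{i:\,\lambda_i>j\}}.
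\end{align}

\begin{thm}
\label{thm:EK}
Let $\lambda$ be a partition with at most $n$ parts, and let $\lambda'$ be its conjugate. Then
\begin{align}
\label{sym1}
P_\lambda(x_1,\dots,x_n;q,t)&=\sum_\nu\Tr_{M_a}\big(\Psi_\lambda^\nu\,\Sigma\big)\,P_\nu(x_1,\dots,x_n;0,t),
\\
\label{sym2}
P_{\lambda'}(z;t,q)&=\sum_\nu\frac{N_\nu}{N_\lambda}\Tr_{M_{a^\vee}}\big(\Psi_\lambda^\nu\,\Sigma^{-1}\big)\,P_{\nu'}(z;t^{-1},0).
\end{align}
Both sums are over partitions with at most $n$ parts, $z$ is an arbitrary alphabet, and $N_\nu$ is the multinomial coefficient \eqref{w}.
\end{thm}

When $q=t^k$, the weight \eqref{dualweight} is $\lambda'+(k-1)\rho$, which is exactly the highest weight in \cite{EK}. Equation \eqref{sym2} then evaluates the Etingof--Kirillov ratio; see Corollary \ref{cor:EK}.

\subsection{Koornwinder polynomials}

A translation of the Dynkin diagram is a product of two reflections. Each reflection determines a coideal subalgebra of $U_v(\gl_\infty)$. We take an eigenfunctional $\phi$ of one of these subalgebras and an eigenvector $\psi$ of the other. Each of $\phi,\psi$ carries two parameters, which together with $q$ and $v$ makes six.

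\begin{thm}
\label{thm:K}
For every $\lambda\in\Z^n$, the nonsymmetric Koornwinder polynomial $E_\lambda(x_1,\dots,x_n)$ is a nonzero multiple of the finite sum
\begin{align}
\label{mainK}
\sum_\nu\phi\big(\Phi_{\hat\lambda}^{\nu}\,\psi\big)\,H_\nu(x_1,\dots,x_n).
\end{align}
Here $H_\nu$ are the nonsymmetric Hall--Littlewood polynomials of type $BC$ defined in Section \ref{ssec:koorn}, and $\hat\lambda$ is the relabelling \eqref{hat} of $\lambda$.
\end{thm}

\subsection{Earlier work}

Exchange relations and traces for products of intertwiners were developed by Etingof and Varchenko \cite{EV1,EV2}. Traces twisted by a partial automorphism of a Dynkin diagram, including the shift, are due to Etingof and Schiffmann \cite{ES}, who derived difference equations for them. Our contribution in type $A$ is the choice \eqref{weights} and the identification of the resulting traces with Macdonald polynomials.

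Symmetric Koornwinder polynomials, with $t$ an integer power of $q$, were realized as spherical functions on quantum Grassmannians in \cite{NDS,OS}. Representations of double affine Hecke algebras were built from quantum groups and quantum symmetric pairs of finite rank in \cite{Jordan,JM}, again with $q$ tied to $t$. Products of intertwiners between spherical vectors of real Lie groups were studied in \cite{SR}, and the Hecke operator commuting with our coideal subalgebras is that of \cite{BWW}. Working in infinite rank is what frees the parameter $q$ here.

We note two limits on the scope of our results. The comparison with \cite{BW} is an equality of partition functions; we do not match individual lattice configurations with vectors in a Verma module. Also, the theorem of \cite{EK} is quoted in Corollary \ref{cor:EK} and is not reproved. The proofs of Theorems \ref{thm:A}--\ref{thm:K} use neither that theorem nor \eqref{cylinder}.

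\section{Nonsymmetric Macdonald polynomials}

All parameters in this paper are indeterminates, and $\KK$ is an algebraically closed field containing them. We write $\mu^+$ for the weakly decreasing rearrangement of $\mu$, $\tilde\mu$ for its reversal, and $\leq$ for the dominance order.

\subsection{The Knop--Sahi recursion}

We use the conventions of \cite{BW}. Let $\s_i$ exchange $x_i$ and $x_{i+1}$, let $\omega h(x_1,\dots,x_n)=h(x_2,\dots,x_n,qx_1)$, and put
\begin{align*}
T_i=t-\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}(1-\s_i),
\qquad
Y_i=T_{i-1}\cdots T_1\,\omega\,T_{n-1}^{-1}\cdots T_i^{-1}.
\end{align*}
Then $f_\mu$ is the polynomial, with coefficient $1$ at $x^\mu$, such that
\begin{align}
\label{theta}
Y_if_\mu=t^{i-1}\theta_i(\mu)f_\mu,
\qquad
\theta_i(\mu)=q^{\mu_i}\,t^{-\#\{l:\,\mu_l>\mu_i\}-\#\{l>i:\,\mu_l=\mu_i\}}.
\end{align}
It satisfies the relations \cite{Knop,Sahi}
\begin{align}
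\label{KS}
\begin{aligned}
T_if_\mu&=tf_\mu, && \mu_i=\mu_{i+1},
\\
f_{\s_i\mu}&=\Big(T_i^{-1}+\frac{1-t^{-1}}{1-\theta_{i+1}(\mu)/\theta_i(\mu)}\Big)f_\mu, && \mu_i>\mu_{i+1},
\\
f_{\pi\mu}&=q^{-\mu_n}x_1\,\omega f_\mu .
\end{aligned}
\end{align}
We refer to $\mu\mapsto\pi\mu$, and to $\mu\mapsto\s_i\mu$ with $\mu_i>\mu_{i+1}$, as {\it raising moves}. Every $\mu\in\N^n$ is reached from $0$ by raising moves: to undo them, carry the first nonzero part to the left end and apply $\pi^{-1}$.

Rescale by setting $g_\mu=v^{\inv(\mu)}f_\mu$, $\mathsf{R}_i=v^{-1}T_i^{-1}$ and $\Pi=x_1\mathsf{R}_1\cdots\mathsf{R}_{n-1}$. The three relations \eqref{KS} become, respectively,
\begin{align}
\label{KS2}
\mathsf{R}_ig_\mu=vg_\mu,
\qquad
g_{\s_i\mu}=\big(\mathsf{R}_i+\xi(\theta_{i+1}(\mu)/\theta_i(\mu))\big)g_\mu,
\qquad
g_{\pi\mu}=\Pi g_\mu .
\end{align}
For the last of these, substitute $\omega=T_1^{-1}\cdots T_{n-1}^{-1}Y_n$ and use
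$\inv(\pi\mu)-\inv(\mu)=n-1-2\#\{l:\mu_l>\mu_n\}$. The operators $\mathsf{R}_i$ and $\Pi$ do not involve $q$.

\subsection{The Hall--Littlewood basis}

Define an operator on $V\otimes V$ by
\begin{align}
\label{R}
R\ket{k,l}=
\begin{cases}
\ket{l,k}, & k>l,\\
v\ket{k,k}, & k=l,\\
\ket{l,k}+\{v\}\ket{k,l}, & k<l,
\end{cases}
\end{align}
and let $R_i$ be its action on factors $i,i+1$ of $V^{\otimes n}$. One has $R^2=\{v\}R+1$, and $\mathsf{R}_i$ satisfies the same relation.

\begin{prop}
\label{prop:iota}
The map $\iota:\ket{\nu}\mapsto v^{\inv(\nu)}f_\nu(x;0,t)$ is a linear bijection from ${\rm Span}\{\ket{\nu}\}_{\nu\in\N^n}$ to $\KK[x_1,\dots,x_n]$, and $\iota R_i=\mathsf{R}_i\iota$, $\iota\pi=\Pi\iota$.
\end{prop}

\begin{proof}
If $\mu_i>\mu_{i+1}$, the ratio $\theta_{i+1}/\theta_i$ contains a negative power of $q$, so the scalar $\xi$ in \eqref{KS2} vanishes at $q=0$. Hence every $g_\nu$ is regular at $q=0$. Setting $q=0$ in \eqref{KS2} gives the claim for $\pi$ and for the first two cases of \eqref{R}. The third case follows from the quadratic relation. Bijectivity follows from triangularity of the $f_\nu$ in the monomial basis.
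\end{proof}

\section{Intertwiners for $U_v(\gl_\infty)$}
\label{sec:int}

\subsection{The algebra and its Verma modules}

Let $\mathbb{I}=\Z$; in Section \ref{sec:K} we will take $\mathbb{I}=\Z+\frac12$, and the present section applies to both choices. Elements of $\mathbb{I}$ are called {\it indices} and elements of $\mathbb{I}+\frac12$ are called {\it nodes}. The node $i$ lies between the indices $i^\pm=i\pm\frac12$. Let $\eps_j$ be the unit sequences, $\alpha_i=\eps_{i^-}-\eps_{i^+}$ the simple roots, and $Q_+$ the set of finite sums of simple roots. The height of $\gamma\in Q_+$ is $\hgt(\gamma)=-\sum_jj\gamma_j$. For $\mu\in\mathbb{I}^n$ we put $\wt(\mu)=\eps_{\mu_1}+\cdots+\eps_{\mu_n}$.

The algebra $U_v(\gl_\infty)$ has generators $E_i,F_i$ for each node, and commuting invertible generators $D_j$ for each index. With $K_i=D_{i^-}D_{i^+}^{-1}$, they satisfy
\begin{align*}
D_jE_iD_j^{-1}=v^{(\alpha_i)_j}E_i,
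\qquad
D_jF_iD_j^{-1}=v^{-(\alpha_i)_j}F_i,
\qquad
[E_i,F_l]=\delta_{il}\frac{\{K_i\}}{\{v\}},
\end{align*}
together with the quantum Serre relations. We use the coproduct
\begin{align*}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,
\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,
\qquad
\Delta D_j=D_j\otimes D_j .
\end{align*}
On $V$ the generators act by $E_i=\ket{i^-}\bra{i^+}$, $F_i=\ket{i^+}\bra{i^-}$ and $D_j\ket{k}=v^{\delta_{jk}}\ket{k}$. The operator \eqref{R} commutes with the action on $V\otimes V$ \cite{Jimbo}.

A {\it weight} is a sequence $a=(a_j)_{j\in\mathbb{I}}$ in $\KK^\times$. For a finitely supported integer sequence $\gamma$ we write $a+\gamma=(a_jv^{\gamma_j})$. We also set
\begin{align}
\label{y}
y_j(a)=v^{2j}a_j^{-2},
\qquad\text{so that}\qquad
y_j(a-\eps_l)=t^{-\delta_{jl}}y_j(a).
\end{align}
A weight is {\it generic} if $y_j(a)/y_l(a)$ is never an integer power of $v$ for $j\neq l$. This property is unchanged by $a\mapsto a+\gamma$, and all weights below have it.

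The Verma module $M_a$ is generated by a vector $m_a$ with $E_im_a=0$ and $D_jm_a=a_jm_a$. It is the direct sum of the finite-dimensional spaces $M_a[\gamma]$ of weight $a-\gamma$, for $\gamma\in Q_+$. Let $m_a^*$ be the functional which extracts the coefficient of $m_a$.

\subsection{Intertwiners}

Let $M\hot V^{\otimes n}$ be the module of all formal sums $\sum_\nu m^\nu\otimes\ket{\nu}$ with $m^\nu\in M$. We need two standard facts about generic weights \cite{EV1}:

{\bf 1.} The only vectors of $M_a$ killed by every $E_i$ are the multiples of $m_a$.

{\bf 2.} There is a unique module map $\Phi_j=\sum_k\Phi_j^k\otimes\ket{k}:M_b\to M_{b-\eps_j}\hot V$ with $\Phi_j^jm_b=m_{b-\eps_j}$.

These are usually stated in finite rank. The first carries over because any vector involves only finitely many nodes. For the second, the singular vectors $\Phi_jm_b$ attached to finite intervals of indices are truncations of one another, by uniqueness, and so they assemble into one formal sum.

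Since $\Phi_j^k$ lowers weights by $\eps_k$, we have
\begin{align}
\label{triang}
\Phi_j^km_b=0\quad (k>j),
\qquad\qquad
m^*_{b-\eps_j}\Phi_j^k=0\quad (k<j).
\end{align}
The intertwining property includes the relations $\Phi^{i^-}E_i=E_i\Phi^{i^-}+K_i\Phi^{i^+}$ and $\Phi^{i^+}F_i=vF_i\Phi^{i^+}+\Phi^{i^-}$. Applying them to $m_b$ gives
\begin{align}
\label{rankone}
\Phi_{i^+}^{i^-}m_b=\xi\Big(\frac{y_{i^-}(b)}{y_{i^+}(b)}\Big)F_i\,m_{b-\eps_{i^+}},
\qquad
\Phi_{i^-}^{i^+}F_i\,m_b=m_{b-\eps_{i^-}}.
\end{align}

The product $\Phi_\mu=\Phi_{\mu_1}\cdots\Phi_{\mu_n}=\sum_\nu\Phi_\mu^\nu\otimes\ket{\nu}$ is a module map $M_b\to M_a\hot V^{\otimes n}$, where $a=b-\wt(\mu)$. Any such module map $\Phi$ is determined by its {\it expectation value} $\langle\Phi\rangle=(m_a^*\otimes1)\Phi m_b$. Indeed, the terms of least height in $\Phi m_b$ are killed by every $E_i\otimes1$, so by {\bf 1} that height is zero unless $\Phi=0$. If $\mu$ is weakly decreasing, \eqref{triang} gives $\langle\Phi_\mu\rangle=\ket{\mu}$. In particular, $R\,\Phi_j\Phi_j=v\,\Phi_j\Phi_j$.

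\subsection{Exchange relation}

The next statement is the dynamical $R$-matrix of \cite{EV1}. We include a proof, since we will reuse its method at the boundary in Section \ref{sec:K}.

\begin{prop}
\label{prop:bulk}
For $j<l$, there holds on $M_b$
\begin{align}
\label{bulk}
\Phi_j\Phi_l=\big(R+\xi(y_j(b)/y_l(b))\big)\,\Phi_l\Phi_j .
\end{align}
\end{prop}

\begin{proof}
We have $\langle\Phi_l\Phi_j\rangle=\ket{l,j}$ and $\langle\Phi_j\Phi_l\rangle=\ket{j,l}+\xi_{jl}\ket{l,j}$ for some scalar $\xi_{jl}$. Comparing expectation values, \eqref{bulk} holds with $\xi_{jl}$ in place of $\xi$. When $l=j+1$, the value of $\xi_{jl}$ is given by \eqref{rankone}.

We continue by induction on the difference of the indices. Take $j<l<p$, and reorder $\Phi_p\Phi_l\Phi_j$ into $\Phi_j\Phi_l\Phi_p$ in the two possible ways:
\begin{align*}
(R_1+\xi_{jl})(R_2+\xi_{jp})(R_1+\xi_{lp})\ket{p,l,j}
=(R_2+\xi_{lp})(R_1+\xi'_{jp})(R_2+\xi_{jl})\ket{p,l,j}.
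\end{align*}
Here $\xi_{jp}$ is taken at $b$, and $\xi'_{jp}$ at $b-\eps_l$. The scalars $\xi_{jl}$ and $\xi_{lp}$ are known by induction, and are the same on both sides by \eqref{y}. The coefficient of $\ket{l,p,j}$ gives $\xi_{jp}(\xi_{jl}+\xi_{lp}+\{v\})=\xi_{jl}\xi_{lp}$. The claim follows from
\begin{align}
\label{xisum}
\xi(z)+\xi(z')+\{v\}=-\frac{\{v\}(1-zz')}{(1-z)(1-z')}.
\end{align}
\end{proof}

\subsection{The shift}

Suppose that $a_{j+1}/b_j$ does not depend on $j$. Then
\begin{align*}
\Sigma:M_a\to M_b,
\qquad
F_{i_1}\cdots F_{i_r}m_a\mapsto F_{i_1-1}\cdots F_{i_r-1}m_b
\end{align*}
is a linear bijection. It conjugates $E_i,F_i,K_i$ to $E_{i-1},F_{i-1},K_{i-1}$, and $D_{j+1}$ to a fixed multiple of $D_j$. By uniqueness of the intertwiners,
\begin{align}
\label{shift}
\Phi_j^k\,\Sigma=\Sigma\,\Phi_{j+1}^{k+1},
\end{align}
where the shift on the right-hand side maps $M_{a-\eps_{j+1}}$ to $M_{b-\eps_j}$.

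\section{Trace construction of the nonsymmetric Macdonald polynomials}

Fix $\mu$, and let $a=a(\mu)$ and $b=b(\mu)$ be the weights \eqref{weights}. Then $a=b-\wt(\mu)$ and
\begin{align}
\label{yb}
y_j(b)=q^jt^{-\#\{i:\,\mu_i>j\}},
\end{align}
so both weights are generic.

\subsection{Finiteness}
\label{ssec:finite}

The operator $\Phi_\mu^\nu\Sigma$ maps $M_a[\gamma]$ to $M_a[\gamma']$, where $\gamma'_j=\gamma_{j+1}+\wt(\nu)_j-\wt(\mu)_j$. The equation $\gamma'=\gamma$ has exactly one finitely supported solution, namely
\begin{align}
\label{gamma}
\gamma_j=\#\{i:\nu_i\geq j\}-\#\{i:\mu_i\geq j\}.
\end{align}
The trace in \eqref{trace} is the trace on this weight space, and is zero if $\gamma\notin Q_+$. Now $\gamma\in Q_+$ means that $|\nu|=|\mu|$ and $\sum_i(\nu_i-r)_+\leq\sum_i(\mu_i-r)_+$ for all $r$, which is the condition $\nu^+\leq\mu^+$.

Hence $\T_\mu$ is a finite sum, it is supported on $\N^n$ when $\mu\in\N^n$, and $\T_0=\ket{0,\dots,0}$. Only the subalgebra $U_v(\gl_{N+1})$ with $N=\max(\mu)$ takes part in its computation.

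\subsection{Proof of Proposition \ref{prop:exchange}}

The weights \eqref{weights} are the same for $\mu$ and $\s_i\mu$. Within $\Phi_\mu$, the pair $\Phi_{\mu_i}\Phi_{\mu_{i+1}}$ acts on the Verma module of weight $c=b-\sum_{l>i+1}\eps_{\mu_l}$. Since $\mu_i\neq\mu_{i+1}$, equations \eqref{y} and \eqref{yb} give
\begin{align*}
y_{\mu_i}(c)=\theta_i(\mu),
\qquad
y_{\mu_{i+1}}(c)=\theta_{i+1}(\mu).
\end{align*}
The result follows by applying \eqref{bulk} under the trace. \qed

\subsection{Proof of Proposition \ref{prop:cyclic}}

Let $X=\Phi_{\mu_1}^{\nu_1}\cdots\Phi_{\mu_{n-1}}^{\nu_{n-1}}$, and note that $a(\pi\mu)=a-\eps_{\mu_n+1}$. By \eqref{shift},
\begin{align*}
\Tr_{M_a}\big(X\,\Phi_{\mu_n}^{\nu_n}\,\Sigma\big)
=\Tr_{M_a}\big(X\,\Sigma\,\Phi_{\mu_n+1}^{\nu_n+1}\big)
=\Tr_{M_{a(\pi\mu)}}\big(\Phi_{\mu_n+1}^{\nu_n+1}\,X\,\Sigma\big).
\end{align*}
The second equality is cyclicity of the trace for maps between two finite-dimensional weight spaces. The final expression is the coefficient of $\ket{\pi\nu}$ in $\T_{\pi\mu}$. \qed

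\subsection{Completing the proof of Theorem \ref{thm:A}}

By Propositions \ref{prop:exchange}, \ref{prop:cyclic} and \ref{prop:iota}, the polynomials $\iota\T_\mu$ transform under raising moves exactly as the $g_\mu$ do in \eqref{KS2}. Since $\iota\T_0=1=g_0$, we conclude that
\begin{align}
\label{iotaT}
\iota\T_\mu=v^{\inv(\mu)}f_\mu(x;q,t),
\qquad\mu\in\N^n,
\end{align}
which is \eqref{main}. \qed

\begin{ex}
Take $\mu=(2,0)$ and $\nu=(1,1)$. The weight space \eqref{gamma} is spanned by $F_{3/2}m_a$. By \eqref{rankone},
\begin{align*}
F_{3/2}m_a
\ \overset{\Sigma}{\longmapsto}\ F_{1/2}m_b
\ \overset{\Phi_0^1}{\longmapsto}\ m_{b-\eps_0}
\ \overset{\Phi_2^1}{\longmapsto}\ \xi(q^{-1}t^{-1})\,F_{3/2}m_a .
\end{align*}
The coefficient in \eqref{main} is therefore $qt(1-t)/(1-qt)$. This agrees with $f_{(2,0)}=x_1^2+\frac{1-t}{1-qt}x_1x_2$.
\end{ex}

\begin{cor}
\label{cor:cyl}
For every permutation $\sigma$ of $(1,\dots,n)$, the partition functions of \cite{BW} satisfy
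\begin{align*}
\Omega_\mu\,\langle\C_{\sigma_1}(x_1)\cdots\C_{\sigma_n}(x_n)\rangle_\mu
=\sum_\nu v^{\inv(\nu)-\inv(\mu)}\Tr_{M_a}\big(\Phi_\mu^\nu\,\Sigma\big)
\bra{\varnothing}\C_{\sigma_1}(x_1)\cdots\C_{\sigma_n}(x_n)\ket{\nu},
\end{align*}
where $\ket{\nu}$ denotes the lattice state appearing in \eqref{planar}.
\end{cor}

\begin{proof}
For the identity permutation, combine \eqref{cylinder}, \eqref{planar} and \eqref{main}. By \cite[Proposition 1.1]{BW}, if $\sigma_i<\sigma_{i+1}$ then $tT_i^{-1}$ takes the partition function for $\sigma$ to the one for $\s_i\sigma$. This operator does not involve $q$, so it acts in this way on both sides.
\end{proof}

\section{Connection with the formula of Etingof--Kirillov}

\subsection{Symmetrization}

Let $S^nV\subset V^{\otimes n}$ be the submodule on which every $R_i$ acts as $v$. For weakly decreasing $\nu$, set
\begin{align}
\label{w}
w_\nu=\sum_{\mu^+=\nu}v^{-\inv(\mu)}\ket{\mu},
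\qquad
N_\nu=\sum_{\mu^+=\nu}v^{\inv(\mu)-\inv(\tilde\mu)}.
\end{align}
The $w_\nu$ form a basis of $S^nV$. We use two standard facts \cite{Macdonald2,CGW}. The symmetric polynomials in the span of $\{f_\mu\}_{\mu^+=\lambda}$ are exactly the multiples of $P_\lambda(x;q,t)$; and $\sum_{\mu^+=\nu}f_\mu(x;0,t)=P_\nu(x;0,t)$, that is,
\begin{align}
\label{iotaw}
\iota w_\nu=P_\nu(x;0,t).
\end{align}

Fix any generic source $M_b$. By \eqref{bulk}, the expectation values $\langle\Phi_\mu\rangle$ with $\mu^+=\lambda$ are unitriangular in the vectors $\ket{\mu}$. So there is a unique linear combination $\Psi_\lambda$ of these $\Phi_\mu$ with $\langle\Psi_\lambda\rangle=w_\lambda$. The intertwiner $(R_i-v)\Psi_\lambda$ has zero expectation value, hence vanishes, and we may write
\begin{align*}
\Psi_\lambda=\sum_\nu\Psi_\lambda^\nu\otimes w_\nu .
\end{align*}

\begin{proof}[Proof of \eqref{sym1}]
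By \eqref{iotaw}, the right-hand side is the image under $\iota$ of a linear combination of the $\T_\mu$ with $\mu^+=\lambda$. By \eqref{iotaT} it lies in the span of $\{f_\mu\}_{\mu^+=\lambda}$. It is symmetric, so it is a multiple of $P_\lambda(x;q,t)$. By Section \ref{ssec:finite} the trace vanishes unless $\nu\leq\lambda$, and it equals $1$ for $\nu=\lambda$. The multiple is therefore $1$.
\end{proof}

\subsection{Reversing the shift}

For $\mu\in\Z^n$, define $a^\vee$ by \eqref{dualweight} with $\mu$ in place of $\lambda$, and let $b^\vee=a^\vee+\wt(\mu)$. Then $b^\vee_{j+1}/a^\vee_j$ is constant, so we have $\Sigma^{-1}:M_{a^\vee}\to M_{b^\vee}$. Multiplying the intertwiners in the opposite order, we define the formal sum
\begin{align*}
\T_\mu^\vee=\sum_{\nu\in\Z^n}\Tr_{M_{a^\vee}}\big(\Phi_{\mu_n}^{\nu_n}\cdots\Phi_{\mu_1}^{\nu_1}\,\Sigma^{-1}\big)\ket{\nu}.
\end{align*}
The contributing weight space is now $\gamma_j=\#\{i:\mu_i>j\}-\#\{i:\nu_i>j\}$, so only terms with $\nu^+\geq\mu^+$ occur.

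Let $(\cdot,\cdot)$ be the bilinear form for which the $\ket{\nu}$ are orthonormal. The $R_i$ are symmetric and $\pi$ is orthogonal for this form. A superscript $\circ$ will denote the substitution $(v,q)\mapsto(v^{-1},q^{-1})$. It can be applied to $\T_\kappa$, whose coefficients lie in $\mathbb{Q}(v,q)$ by \eqref{iotaT}.

\begin{prop}
\label{prop:orth}
If $\mu\in\Z^n$, $\kappa\in\N^n$ and $\mu\neq\kappa$, then $(\T_\mu^\vee,\T_\kappa^\circ)=0$.
\end{prop}

\begin{proof}
We first record how $\T^\vee_\mu$ transforms. Moving $\Phi_{\mu_n}^{\nu_n}$ around the trace and using \eqref{shift} gives $\T^\vee_{\pi\mu}=\pi\T^\vee_\mu$, as $a^\vee(\pi\mu)=a^\vee(\mu)+\eps_{\mu_n}$.

Reversing the two tensor factors turns $R$ into $R^\circ+\{v\}$. By \eqref{bulk}, the quadratic relation and $R\,\Phi_j\Phi_j=v\,\Phi_j\Phi_j$, the span of $\T^\vee_\mu$ and $\T^\vee_{\s_i\mu}$ is therefore stable under $R_i^\circ$.

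Suppose that $\mu_i>\mu_{i+1}$, and let $z=\theta_{i+1}(\mu)/\theta_i(\mu)$. We have $y_j(b^\vee)=q^{-j}t^{\#\{l:\,\mu_l\geq j\}}$, so $y_{\mu_l}=t/\theta_l(\mu)$ at the source of $\Phi_{\mu_l}$. Thus \eqref{bulk} reads $\T^\vee_\mu=(R_i^\circ+\{v\}+\xi(z^{-1}))\T^\vee_{\s_i\mu}$. Since $\xi(z)^\circ=\{v\}+\xi(z)$, and $(R+\xi(z))(R+\xi(z^{-1}))$ is a scalar, we get
\begin{align}
\label{dualex}
\big(R_i+\xi(z)\big)^\circ\,\T_\mu^\vee\in\KK\,\T^\vee_{\s_i\mu}.
\end{align}

Now induct on $\kappa$ along raising moves. For $\kappa=0$, the coefficient of $\ket{0,\dots,0}$ in $\T^\vee_\mu$ vanishes unless $\mu^+\leq0$, that is, unless $\mu=0$. The step $\kappa\mapsto\pi\kappa$ follows from orthogonality of $\pi$. For the step $\kappa\mapsto\s_i\kappa$, Proposition \ref{prop:exchange} gives
\begin{align*}
(\T_\mu^\vee,\T_{\s_i\kappa}^\circ)
=\Big(\big(R_i+\xi(\theta_{i+1}(\kappa)/\theta_i(\kappa))\big)^\circ\,\T_\mu^\vee,\ \T_\kappa^\circ\Big).
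\end{align*}
By induction this vanishes unless $\mu\in\{\kappa,\s_i\kappa\}$, and by \eqref{dualex} it vanishes for $\mu=\kappa$ as well.
\end{proof}

\begin{proof}[Proof of \eqref{sym2}]
Let $\tilde w_\nu$ be $w_\nu$ with its tensor factors reversed. The sum
\begin{align*}
\mathcal{L}=\sum_\nu\Tr_{M_{a^\vee}}\big(\Psi_\lambda^\nu\,\Sigma^{-1}\big)\,\tilde w_\nu
\end{align*}
is a linear combination of the $\T^\vee_\mu$ with $\mu^+=\lambda$. Define a functional on polynomials by $\ell(\iota^\circ w)=(\mathcal{L},w)$.

Since $P_\kappa(x;q^{-1},t^{-1})=P_\kappa(x;q,t)$, Proposition \ref{prop:orth} and \eqref{iotaT} show that $\ell(P_\kappa(x;q,t))=0$ for $\kappa\neq\lambda$. Since $(\tilde w_\nu,w_\nu^\circ)=N_\nu$, equation \eqref{iotaw} gives
\begin{align*}
\ell\big(P_\nu(x;0,t^{-1})\big)=N_\nu\Tr_{M_{a^\vee}}\big(\Psi_\lambda^\nu\,\Sigma^{-1}\big).
\end{align*}
This vanishes unless $\nu\geq\lambda$, and equals $N_\lambda$ for $\nu=\lambda$. By triangularity, $\ell(P_\lambda(x;q,t))=N_\lambda$. It remains to apply $\ell$ to the dual Cauchy identity \cite[VI (5.4)]{Macdonald}, written for two choices of parameters:
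\begin{align*}
\sum_\kappa P_\kappa(x;q,t)P_{\kappa'}(z;t,q)=\prod_{i,j}(1+x_iz_j)=\sum_\nu P_\nu(x;0,t^{-1})P_{\nu'}(z;t^{-1},0).
\end{align*}
\end{proof}

\subsection{The Etingof--Kirillov ratio}

Fix integers $k\geq1$ and $N\geq\lambda_1$, and let $\rho$ be the Weyl vector of $\mathfrak{sl}_N$. Let $L$ be the irreducible $U_v(\mathfrak{sl}_N)$-module of highest weight $\lambda'+(k-1)\rho$. Up to a scalar there is one intertwiner $L\to L\otimes S^{N(k-1)}\KK^N$. Let $\varphi_{\lambda'}(z_1,\dots,z_N)$ be its trace against the torus element $z$, normalized to have leading coefficient $1$. The theorem of \cite{EK} states that $\varphi_{\lambda'}/\varphi_0=P_{\lambda'}(z;t,t^k)$. Combining it with \eqref{sym2}, we obtain:

\begin{cor}
\label{cor:EK}
For $q=t^k$,
\begin{align*}
\frac{\varphi_{\lambda'}(z)}{\varphi_0(z)}
=\sum_\nu\frac{N_\nu}{N_\lambda}\Tr_{M_{a^\vee}}\big(\Psi_\lambda^\nu\,\Sigma^{-1}\big)\,P_{\nu'}(z;t^{-1},0).
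\end{align*}
\end{cor}

The traces here are specializations of rational functions of $q$, which are regular at $q=t^k$ by \eqref{sym2}. At this point $a_j^\vee=v^{\lambda'_{j+1}-(k-1)j}$ for $0\leq j<N$, so the two sides involve the same highest weight. Corollaries \ref{cor:cyl} and \ref{cor:EK} together give the connection sought in \cite{BW}.

\section{Koornwinder polynomials}
\label{sec:K}

\subsection{Definitions}
\label{ssec:koorn}

We now use six parameters $q,v,k_0,k_n,u_0,u_n$, and put $k_i=v$ for $0<i<n$. Let $\s_0:x_1\mapsto q/x_1$ and $\s_n:x_n\mapsto1/x_n$. Noumi's operators on Laurent polynomials are $\mathsf{T}_i=k_i+k_i^{-1}c_i(\s_i-1)$, where $c_i=(1-v^2x_i/x_{i+1})/(1-x_i/x_{i+1})$ for $0<i<n$, and
\begin{align*}
c_i=\frac{(1-k_iu_iX_i)(1+k_iu_i^{-1}X_i)}{1-X_i^2}\quad(i=0,n),
\qquad
X_0=q^{1/2}x_1^{-1},\quad X_n=x_n .
\end{align*}
In this normalization Koornwinder's parameter $t$ is $v^2$. Set
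\begin{align*}
\mathsf{Y}_i=\mathsf{T}_i\cdots\mathsf{T}_{n-1}\mathsf{T}_n\mathsf{T}_{n-1}\cdots\mathsf{T}_1\mathsf{T}_0\mathsf{T}_1^{-1}\cdots\mathsf{T}_{i-1}^{-1},
\qquad
\mathsf{U}=x_1^{-1}\mathsf{T}_0\mathsf{Y}_1^{-1},
\end{align*}
and introduce the two functions
\begin{align}
\label{zeta}
\zeta_{\rm l}(z)=-\frac{\{u_n\}+\{u_0\}z}{1-z^2},
\qquad
\zeta_{\rm r}(z)=-\frac{\{k_n\}+\{k_0\}z}{1-z^2}.
\end{align}
We quote three facts from \cite{Sahi2,Stokman}.

{\bf K1.} The operators $\mathsf{U},\mathsf{T}_1,\dots,\mathsf{T}_n$ represent the Coxeter generators of the affine Hecke algebra $\mathcal{H}$ of type $C_n$, with $\mathsf{U}^2=\{u_n\}\mathsf{U}+1$ and $\mathsf{T}_i^2=\{k_i\}\mathsf{T}_i+1$. The Laurent polynomials form the $\mathcal{H}$-module induced from the line $\KK\cdot1$ over the subalgebra generated by $\mathsf{T}_1,\dots,\mathsf{T}_n$.

{\bf K2.} The $\mathsf{Y}_i$ have a joint eigenbasis $\{E_\lambda\}_{\lambda\in\Z^n}$, the {\it nonsymmetric Koornwinder polynomials}. The eigenvalue of $\mathsf{Y}_i$ on $E_\lambda$ is $q^{\lambda_i}$ times a monomial in $v$ and $k_0k_n$. On $E_0=1$ it is $k_0k_nv^{2(n-i)}$.

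{\bf K3.} Suppose that $\mathsf{Y}_iE=\theta_iE$ for all $i$. Then
\begin{align}
\label{Kint}
\big(\mathsf{U}+\zeta_{\rm l}(q^{1/2}\theta_1)\big)E,
\qquad
\big(\mathsf{T}_i+\xi(\theta_{i+1}/\theta_i)\big)E,
\qquad
\big(\mathsf{T}_n+\zeta_{\rm r}(\theta_n^{-1})\big)E
\end{align}
satisfy the same equations after the changes $\theta_1\mapsto(q\theta_1)^{-1}$, $\theta_i\leftrightarrow\theta_{i+1}$ and $\theta_n\mapsto\theta_n^{-1}$, respectively.

From now on $\mathbb{I}=\Z+\frac12$, so the nodes are integers. The affine Weyl group acts on $\mathbb{I}^n$ by permutations and by the reflections $\s_0:\nu_1\mapsto2-\nu_1$ and $\s_n:\nu_n\mapsto-\nu_n$. Its fundamental alcove is $1>\nu_1>\cdots>\nu_n>0$, and $\mathbb{I}^n$ is the orbit of $o=(\frac12,\dots,\frac12)$, whose stabilizer is $S_n$. The {\it raising moves} are now $\s_0$ when $\nu_1<1$, $\s_i$ when $\nu_i>\nu_{i+1}$, and $\s_n$ when $\nu_n>0$. They lead from $o$ to every point of $\mathbb{I}^n$.

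Let $R_0$ act on the first factor of a tensor power of $V$, and $R_n$ on the last, by
\begin{align*}
R_0\ket{j}=\ket{2-j}+{\bf 1}(j>1)\{u_n\}\ket{j},
\qquad
R_n\ket{j}=\ket{-j}+{\bf 1}(j<0)\{k_n\}\ket{j}.
\end{align*}
Together with \eqref{R}, these are the formulas for the standard basis of the parabolic $\mathcal{H}$-module attached to $S_n$ \cite{Deodhar}. By {\bf K1}, there is therefore a unique linear map $\jmath$ from $V^{\otimes n}$ to Laurent polynomials such that
\begin{align}
\label{jmath}
\jmath\ket{o}=1,
\qquad
\jmath R_0=\mathsf{U}\jmath,
\qquad
\jmath R_i=\mathsf{T}_i\jmath\quad(1\leq i\leq n).
\end{align}
We define $H_\nu=\jmath\ket{\nu}$. These polynomials depend only on $v,k_n,u_n$.

Each $\nu\in\mathbb{I}^n$ has the form $\nu_i=\pm\frac12-2\lambda_i$ for a unique $\lambda\in\Z^n$, which we call the {\it cell} of $\nu$. Cells correspond to cosets of the finite Weyl group. By {\bf K1}, the $H_\nu$ in one cell are nonzero multiples of each other, and different cells give linearly independent polynomials. In the cell $\lambda$, the function $\|\nu\|^2=\sum_i(\nu_i-\frac12)^2$ has the unique minimizer
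\begin{align}
\label{hat}
\hat\lambda_i=
\begin{cases}
\frac12-2\lambda_i, & \lambda_i\geq0,\\
-\frac12-2\lambda_i, & \lambda_i<0.
\end{cases}
\end{align}

\subsection{Spherical functionals}

Fix a node $w$, and write $\bar i=2w-i$ for the reflection in $w$ of a node or an index. Given nonzero scalars $d_i=d_{\bar i}$ and a further scalar $s$, put
\begin{align}
\label{B}
B_i=F_i+d_iE_{\bar i}K_i^{-1}+\delta_{iw}\,sK_i^{-1},
\qquad
Z_i=K_{\bar i}K_i^{-1}.
\end{align}
These generate a quantum symmetric pair coideal subalgebra of type AIII. Conjugation by $Z_i$ multiplies each $B_l$ by a power of $v$, and fixes $B_w$. By \cite[Section 7]{Letzter} or \cite[Section 7]{Kolb}, there is a scalar $e$ such that
\begin{align}
\label{iSerre}
\begin{aligned}
B_iB_l-B_lB_i&=\delta_{l,\bar i}\,d_i\,(Z_i-Z_{\bar i})/\{v\}, && |i-l|>1,
\\
B_i^2B_l-(v+v^{-1})B_iB_lB_i+B_lB_i^2&=\delta_{iw}\,e\,B_l, && |i-l|=1.
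\end{aligned}
\end{align}

\begin{prop}
\label{prop:sph}
Suppose that $a_ja_{\bar j}$ does not depend on $j$. For every $\chi\in\KK$ there is a unique functional $\phi$ on $M_a$ with $\phi(m_a)=1$ and $\phi B_i=\delta_{iw}\chi\,\phi$ for all $i$. It satisfies $\phi Z_i=\phi$, and it vanishes on $M_a[\gamma]$ unless $\gamma_j+\gamma_{\bar j}=0$ for all $j$.
\end{prop}

\begin{proof}
Map the free algebra on letters $\beta_i$ to $M_a$ by $\varpi:\beta_{i_1}\cdots\beta_{i_r}\mapsto B_{i_1}\cdots B_{i_r}m_a$. Filter the source by length and the target by height. The associated graded map replaces each $B_i$ by $F_i$. It is onto, and its kernel is spanned by the products $W_1SW_2$, where $W_1,W_2$ are words and $S$ is one of the left-hand sides of \eqref{iSerre}, written in the $\beta_i$. In particular $\varpi$ is onto, which gives uniqueness.

The vector $\varpi(W_2)$ is an eigenvector of all $Z_i$. The eigenvalues are $1$ if $W_2$ is a power of $\beta_w$, because $Z_im_a=m_a$. By \eqref{iSerre}, each $W_1SW_2$ lifts to an element $W_1(S-S')W_2$ of $\ker\varpi$. Here $S'$ is either zero, or $e\beta_l$ with $l\neq w$, or a scalar which vanishes when $W_2$ is a power of $\beta_w$. These lifts span $\ker\varpi$, and the character $\beta_i\mapsto\delta_{iw}\chi$ kills all of them. The character therefore descends to the required $\phi$.

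The only words on which $\phi\varpi$ can be nonzero are powers of $\beta_w$, so $\phi Z_i=\phi$. On $M_a[\gamma]$, the equations $Z_i=1$ say that $\gamma_j+\gamma_{\bar j}$ is constant, and this constant is zero since $\gamma$ has finite support.
\end{proof}

\subsection{The two boundaries}

We call $a$ a {\it left weight}, and $b$ a {\it right weight}, if they are generic and
\begin{align}
\label{LR}
a_ja_{2-j}=vq^{1/2},
\qquad
b_jb_{-j}=v^{-1},
\qquad\forall\ j\in\mathbb{I}.
\end{align}

\begin{defn}
For a left weight $a$, let $\phi$ be the functional on $M_a$ given by Proposition \ref{prop:sph} with
\begin{align*}
w=1,\qquad d_1=v^{-1},\qquad d_i=1\ \ (i\neq1),\qquad s=-\{u_0\}/\{v\},\qquad\chi=\{u_n\}/\{v\}.
\end{align*}
\end{defn}

At the other boundary we use the elements
\begin{align*}
C_i=E_i+K_iF_{-i}\quad(i\neq0),
\qquad
C_0=E_0+vK_0F_0+\frac{\{k_n\}}{\{v\}}K_0+\frac{\{k_0\}}{\{v\}},
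\end{align*}
and the completion $\widehat M_b=\prod_\gamma M_b[\gamma]$.

\begin{prop}
For a right weight $b$, there is a vector $\psi\in\widehat M_b$ with $m_b^*(\psi)=1$ and $C_i\psi=0$ for all $i$. Its component in $M_b[\gamma]$ vanishes unless $\gamma_j+\gamma_{-j}=0$ for all $j$.
\end{prop}

\begin{proof}
Let $\dagger$ be the anti-involution $E_i\mapsto K_iF_i$, $F_i\mapsto E_iK_i^{-1}$, $D_j\mapsto D_j$. Since $b$ is generic, the corresponding contravariant form is nondegenerate on each weight space, and it identifies $\widehat M_b$ with the dual of $M_b$. We thus need a functional $\phi'$ with $\phi'C_i^\dagger=0$. Taking $w=0$ in the definition of $Z_i$, we compute
\begin{align*}
v^2C_i^\dagger K_i^{-1}&=F_i+v^4Z_i^{-1}E_{-i}K_i^{-1}\qquad(i\neq0),
\\
v^2C_0^\dagger K_0^{-1}&=F_0+v^3E_0K_0^{-1}+v^2\frac{\{k_0\}}{\{v\}}K_0^{-1}+v^2\frac{\{k_n\}}{\{v\}}.
\end{align*}
Proposition \ref{prop:sph} supplies such a $\phi'$, with the stated support.
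\end{proof}

\subsection{Reflection relations}

In a product of intertwiners, we call the value of $y_j$ at the source of a factor $\Phi_j$ the {\it rapidity} of that factor. We abbreviate $(\phi\otimes1)\Phi_j$ to $\phi\Phi_j$.

Let $j>1$. If $b-\eps_j$ is a left weight, then so is $b-\eps_{2-j}$. Thus $\phi\Phi_j$ and $\phi\Phi_{2-j}$ are both defined on $M_b$, and by \eqref{y} and \eqref{LR} their rapidities have product $q^{-1}$. Similarly, let $j>0$. If $a+\eps_j$ is a right weight, then so is $a+\eps_{-j}$. Thus $\Phi_j\psi$ and $\Phi_{-j}\psi$ both lie in $\widehat M_a\hot V$, and their rapidities have product $1$.

\begin{prop}
\label{prop:refl}
In these two situations, respectively,
\begin{align}
\label{left}
\phi\Phi_j&=\big(R_0+\zeta_{\rm l}(q^{1/2}\theta)\big)\,\phi\Phi_{2-j},
\\
\label{right}
\Phi_{-j}\psi&=\big(R_n+\zeta_{\rm r}(\theta^{-1})\big)\,\Phi_j\psi,
\end{align}
where $\theta$ is the rapidity of the intertwiner on the right-hand side.
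\end{prop}

\begin{proof}
In either case let $z$ denote the argument of $\zeta$. We proceed in three steps.

{\bf 1.} {\it Each relation holds with some scalar $\zeta$.} At the left boundary we have
\begin{align*}
\Delta B_i=B_i\otimes K_i^{-1}+1\otimes F_i+d_iZ_i\otimes E_{2-i}K_i^{-1}.
\end{align*}
Hence both $G=\phi\Phi_j$ and $G=\phi\Phi_{2-j}$ satisfy $GB_i=\widehat B_iG$, where the operators $\widehat B_i$ on $V$ are
\begin{align*}
\widehat B_i=F_i+E_{2-i}\quad(i\neq1),
\qquad
\widehat B_1=F_1+v^{-1}E_1K_1^{-1}+\frac{\{u_n\}}{\{v\}}K_1^{-1}.
\end{align*}
For $i\neq1$, the operator $\widehat B_i$ commutes with $\ket{k}\mapsto\ket{2-k}$ and preserves each side of the node $1$. The operator $\widehat B_1$ differs from $R_0$ by a scalar on the span of $\ket{\frac12}$ and $\ket{\frac32}$, and is scalar on the remaining basis vectors. So $R_0$ commutes with every $\widehat B_i$.

The $B_i$ generate $M_b$ from $m_b$, so it is enough to test \eqref{left} on $m_b$. By \eqref{triang} and the support of $\phi$, we have $\phi\Phi_{2-j}m_b=\ket{2-j}$ and $\phi\Phi_jm_b=\ket{j}+\zeta\ket{2-j}$ for some $\zeta$, as required.

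At the right boundary, $\Delta C_i$ equals $E_i\otimes1$ plus terms which do not lower the height in the first factor. Their second factors are $1$, $C_i$ or $K_iK_{-i}^{-1}$, and these commute with $R_n$ for the same reasons as above. Hence $R_n$ preserves the joint kernel of the $\Delta C_i$ in $\widehat M_a\hot V$, which contains $\Phi_{\pm j}\psi$. An element of this kernel is determined by its image under $m_a^*\otimes1$, because its terms of least height are killed by every $E_i\otimes1$. By \eqref{triang} and the support of $\psi$, these images are $\ket{j}$ for $\Phi_j\psi$ and $\ket{-j}+\zeta\ket{j}$ for $\Phi_{-j}\psi$, as required.

{\bf 2.} {\it The indices next to the wall.} On the left, take $j=\frac32$ and $a=b-\eps_{3/2}$. Then $y_{1/2}(b)/y_{3/2}(b)=z^2$ and $K_1^{-1}m_a=zm_a$. The equation $\phi B_1=\chi\phi$ gives $\phi(F_1m_a)=(\{u_n\}+\{u_0\}z)/\{v\}$. By \eqref{rankone},
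\begin{align*}
\zeta=\xi(z^2)\,\phi(F_1m_a)=\zeta_{\rm l}(z).
\end{align*}
On the right, take $j=\frac12$ and $b=a+\eps_{-1/2}$, so that $K_0m_b=z^{-1}m_b$. By \eqref{rankone}, $\zeta$ is the coefficient of $F_0m_b$ in $\psi$. The equation $m_b^*(C_0\psi)=0$ reads
\begin{align*}
\zeta\,(z^{-1}-z)+\{k_n\}z^{-1}+\{k_0\}=0,
\end{align*}
whence $\zeta=\zeta_{\rm r}(z)$.

{\bf 3.} {\it The remaining indices.} We treat the two boundaries together, using the following notation:
\begin{align*}
\text{left:}\quad&(A,\kappa,\sigma)=(R_0,\{u_n\},\{u_0\}), && G=\phi\,\Phi_{1/2}\Phi_{2-j}, && \ket{G}=\ket{\tfrac12,2-j};
\\
\text{right:}\quad&(A,\kappa,\sigma)=(R_n,\{k_n\},\{k_0\}), && G=\Phi_j\Phi_{1/2}\,\psi, && \ket{G}=\ket{j,\tfrac12}.
\end{align*}
In $G$ we take the same $\phi$ or $\psi$ as on the right-hand side of the relation being proved. By \eqref{triang} and the support conditions, the image of the highest weight vector (on the left), or its coefficient (on the right), is $\ket{G}$.

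Reflect both indices of $G$, by alternating Step {\bf 1} with \eqref{bulk}. This can be done in two orders, which end at the same product. Let $z'$ be the value of $z$ for the index $\frac12$, and let $\zeta'=-(\kappa+\sigma z')/(1-z'^2)$ be its scalar, known from Step {\bf 2}. By \eqref{y}, neither index affects the rapidity of the other. Setting $\xi_1=\xi(zz')$ and $\xi_2=\xi(z/z')$, we therefore obtain
\begin{align*}
(R+\xi_2)(A+\tilde\zeta)(R+\xi_1)(A+\zeta')\ket{G}
=(A+\zeta')(R+\xi_1)(A+\zeta)(R+\xi_2)\ket{G},
\end{align*}
where $\zeta$ is the scalar we seek and $\tilde\zeta$ is its analogue at another weight.

The eight elements of the dihedral group take $\ket{G}$ to eight different basis vectors. Using $A^2=\kappa A+1$ and $R^2=\{v\}R+1$, the coefficient of $AR\ket{G}$ gives
\begin{align*}
\zeta\,(\xi_1+\xi_2+\{v\})=\xi_2\zeta'-\xi_1(\zeta'+\kappa)
=\frac{\{v\}(\kappa+\sigma z)}{(1-zz')(1-z/z')}.
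\end{align*}
By \eqref{xisum}, $\zeta=-(\kappa+\sigma z)/(1-z^2)$, in agreement with \eqref{zeta}.
\end{proof}

\subsection{The matrix elements}

We attach to each $\mu\in\mathbb{I}^n$ a right weight $b(\mu)$ such that $a(\mu)=b(\mu)-\wt(\mu)$ is a left weight. For $\mu=o$, the equations \eqref{LR} determine $b(o)$ from its entry at $\frac12$, and we choose that entry so that
\begin{align}
\label{base}
y_{1/2}(b(o))=k_0k_n .
\end{align}
For general $\mu$, we require that $b(\mu)$ differ from $b(o)$ in only finitely many entries. Such a weight is unique, because the ratio of two solutions of \eqref{LR} is $2$-periodic. It exists by induction: keep $b$ fixed under $\s_0,\dots,\s_{n-1}$, and keep $a$ fixed under $\s_n$. Up to powers of $v$, all the weights that occur have
\begin{align}
\label{ymod}
y_{\pm1/2-2r}\equiv q^r(k_0k_n)^{\pm1},\qquad r\in\Z,
\end{align}
so they are generic. With $\psi\in\widehat M_{b(\mu)}$, and with $\phi$ the functional on $M_{a(\mu)}$, define
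\begin{align*}
\K_\mu=\sum_{\nu\in\mathbb{I}^n}\phi\big(\Phi_\mu^\nu\,\psi\big)\ket{\nu}.
\end{align*}

\begin{prop}
\label{prop:Kfinite}
At most one weight component of $\psi$ contributes to $\phi(\Phi_\mu^\nu\psi)$. This matrix element vanishes unless $\|\nu\|\leq\|\mu\|$, and it equals $1$ for $\nu=\mu$.
\end{prop}

\begin{proof}
The operator $\Phi_\mu^\nu$ maps $M_b[\gamma']$ to $M_a[\gamma]$, where $\gamma-\gamma'=\wt(\nu)-\wt(\mu)$. A nonzero contribution requires $\gamma_j=-\gamma_{2-j}$ and $\gamma'_j=-\gamma'_{-j}$. The difference of two solutions is $2$-periodic and finitely supported, hence zero.

The same two symmetries give $\sum_j\gamma_j(j-\frac12)^2=-\hgt(\gamma)$ and $\sum_j\gamma'_j(j-\frac12)^2=\hgt(\gamma')$. Therefore
\begin{align*}
\|\mu\|^2-\|\nu\|^2=\hgt(\gamma)+\hgt(\gamma')\geq0 .
\end{align*}
For $\nu=\mu$ we have $\gamma=\gamma'=0$, and $\Phi_\mu^\mu m_b=m_a$.
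\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:K}}

The sum \eqref{mainK} is $\jmath\K_{\hat\lambda}$. Let $\theta_1,\dots,\theta_n$ be the rapidities of the $n$ factors of $\Phi_\mu$. We claim that
\begin{align}
\label{Keig}
\mathsf{Y}_i\,\jmath\K_\mu=\theta_i\,\jmath\K_\mu,
\qquad 1\leq i\leq n,\quad\mu\in\mathbb{I}^n .
\end{align}
For $\mu=o$, Proposition \ref{prop:Kfinite} gives $\K_o=\ket{o}$, while \eqref{base} and \eqref{y} give $\theta_i=k_0k_nv^{2(n-i)}$. The claim then holds by {\bf K2}.

Next, apply a raising move to $\mu$. By Proposition \ref{prop:Kfinite}, we may use \eqref{left}, \eqref{bulk} and \eqref{right} inside the matrix elements, one weight space at a time. They show that the moves $\s_0$, $\s_i$ and $\s_n$ act on $\K_\mu$ by
\begin{align*}
R_0+\zeta_{\rm l}(q^{1/2}\theta_1),
\qquad
R_i+\xi(\theta_{i+1}/\theta_i),
\qquad
R_n+\zeta_{\rm r}(\theta_n^{-1}),
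\end{align*}
respectively. The rapidities change by $\theta_1\mapsto(q\theta_1)^{-1}$, $\theta_i\leftrightarrow\theta_{i+1}$ and $\theta_n\mapsto\theta_n^{-1}$. By \eqref{jmath} these are exactly the operations \eqref{Kint}, so {\bf K3} proves \eqref{Keig} by induction.

Finally, take $\mu=\hat\lambda$. By \eqref{ymod}, the power of $q$ in $\theta_i$ is $\lambda_i$, so $\jmath\K_{\hat\lambda}$ is a multiple of $E_\lambda$ by {\bf K2}. Every $\nu\neq\hat\lambda$ in the cell $\lambda$ has $\|\nu\|>\|\hat\lambda\|$, and by Proposition \ref{prop:Kfinite} it does not occur in $\K_{\hat\lambda}$. Hence $\jmath\K_{\hat\lambda}$ equals $H_{\hat\lambda}$ plus terms from other cells, and it is nonzero. \qed

\end{document}
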